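\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}^*}
\newcommand{\Prob}{\mathbb{P}^*}
\newcommand{\KL}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sn}{\mathbf{S}_n}
\newcommand{\In}{\mathcal{I}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Caux}{C_{\mathrm{aux}}}
\newcommand{\Amix}{\textbf{[A$\star$mix]}}
\newcommand{\Aerg}{\textbf{[Aergodic]}}
\newcommand{\Atail}{\textbf{[Atail]}}
\newcommand{\Aent}{\textbf{[Aentropy]}}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the oracle inequality for misspecified nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

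\begin{abstract}
Lehéricy showed that the penalized maximum likelihood estimator over nonparametric hidden Markov models satisfies an oracle inequality in Kullback--Leibler divergence, even when the data do not come from a hidden Markov model. We give an elementary and self-contained proof of this theorem. It consists of one union bound over finite nets, in which candidate models are compared with each other and not with the true distribution. The argument also gives a stronger statement: the forgetting and tail assumptions on the true distribution and the growth assumption on the models can be dropped, and the factor $(\log n)^{10}$ becomes $(\log n)^6$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a hidden Markov model (HMM) is fitted by maximum likelihood to observations $Y_1,\dots,Y_n$ of a stationary process. The process itself need not be a HMM. In this \emph{misspecified setting}, one asks that the fitted model predict nearly as well as the best available candidate. An oracle inequality is a finite sample guarantee of this kind. Our purpose is to give a short proof of the one established by \citet{Leh21}.

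The asymptotic theory came first. \citet{Leroux} proved consistency of the maximum likelihood estimator for well specified finite state HMMs, and \citet{MF} and \citet{DM} treated misspecified parametric models. \citet{Leh21} obtained a nonasymptotic bound for a penalized estimator which selects both the number of hidden states and a model for the emission densities, and deduced adaptive rates from it. More recently, \citet{ALR} proved oracle inequalities for general dependent data, with an application to HMMs, from a deviation inequality for suprema of normalized martingales. Their loss is random: it averages conditional divergences along the observed trajectory. For the deterministic loss considered here, the only earlier proof we know of is the original one.

That proof studies the ratio between the true likelihood and the likelihood of a candidate. It derives a maximal inequality from the Bernstein inequality of \citet{MPR} by chaining, and localizes it by peeling, following \citet{Massart}. The entropy bound it needs is obtained by propagating brackets through the smoothing recursions of the HMM, and the variance is controlled through the Hellinger distance.

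Write $\KL(\theta)$ for the Kullback--Leibler divergence rate between the true process and the HMM with parameter $\theta$. In outline, our result (Theorem~\ref{th:main}) says that for a suitable penalty, with probability at least $1-e^{-t}-2n^{-2}$,
\[
\KL(\hat\theta)\le(1+\eta)\inf_{S}\Big\{\inf_{\theta\in S}\KL(\theta)+2\pen_n(S)\Big\}+\frac A\eta\,t\,\frac{(\log n)^6}{n},
\]
where $S$ runs over the models. It contains the theorem of \citet{Leh21}. Three observations account for the shorter proof.

First, the true likelihood is not needed. The average of two candidate predictive densities is again a predictive density, so it cannot do better than the truth. This bounds the variance of the log-likelihood ratio of two candidates by the sum of their losses. Deriving a variance bound from convexity at a midpoint is a familiar idea in learning theory, see \citet{BJM} and, for exp-concave losses, \citet{Mehta}. Here it removes every assumption on the true process except mixing.

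Second, one net per model is enough. As in the original proof, the likelihood is localized to windows of polylogarithmic length by the forgetting property of the filter \citep{DMR}. On such a window it is a polynomial of polylogarithmic degree in the parameters, and the crudest Lipschitz bound costs only a power of $\log n$ in the entropy. A weighted union bound, in the manner of \citet{BC}, then replaces chaining and peeling. Supremum norm covers have been used for other losses with mixing data, for instance by \citet{KW}.

Third, the concentration inequality that remains has a half-page proof. We borrow the Cantor set and the dyadic recursion of \citet{MPR}. They go on to repeat the construction on the deleted points. We average over translates of a single periodic set instead, and apply Jensen's inequality as \citet{Hoeffding} did for dependent sums.

Section~\ref{sec:setting} sets out the framework, and Section~\ref{sec:main} states the theorem and compares it with the original. Section~\ref{sec:persp} comments on the scope of the method. The proof is in Section~\ref{sec:proof}, except for the concentration inequality, which is proved in Appendix~\ref{app:bernstein}. None of the works cited above is used as a black box.

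\section{Notations and assumptions}\label{sec:setting}

The framework and the names of the assumptions are those of \citet{Leh21}. We write $[K]=\{1,\dots,K\}$, $y_a^b=(y_a,\dots,y_b)$ and $x^+=\max(x,0)$. The sample size is $n\ge3$.

\subsection{Hidden Markov models}

Let $\mathcal Y$ be a Polish space with a Borel probability measure $\lambda$. All densities are taken with respect to $\lambda$ or its powers. A parameter $\theta=(K,\pi,\Q,\gamma)$ consists of a number of states $K$, an initial distribution $\pi$ and a transition matrix $\Q$ on $[K]$, and emission densities $(\gamma_x)_{x\in[K]}$ on $\mathcal Y$. The likelihood of a string $y_a^b$ is
\begin{equation}\label{eq:lik}
p_\theta(y_a^b)=\sum_{x_a^b}\pi(x_a)\gamma_{x_a}(y_a)\prod_{i=a+1}^b\Q(x_{i-1},x_i)\gamma_{x_i}(y_i).
\end{equation}
Thus the hidden chain $(X_i)$ always starts from $\pi$ at the first index of the string. We set $p_\theta(y_b\mid y_a^{b-1})=p_\theta(y_a^b)/p_\theta(y_a^{b-1})$, the empty string having likelihood $1$, and $l_n(\theta)=\log p_\theta(Y_1^n)$.

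\subsection{The model selection estimator}

A model $S_{K,M,n}$ is a set of parameters with $K$ states. The index $M$ belongs to a countable set $\mathcal M$ and has a dimension $m_M\in\mathbb N$. Let
\[
\In=\{(K,M):K\le n,\ m_M\le n\},\qquad \Sn=\bigcup_{(K,M)\in\In}S_{K,M,n},\qquad d_{K,M}=m_MK+K^2-1 .
\]
Given a penalty $\pen_n$, the estimator $(\hat K,\hat M,\hat\theta)$ is any maximizer of
\[
\frac1n l_n(\theta)-\pen_n(K,M)\qquad\text{over }(K,M)\in\In\text{ and }\theta\in S_{K,M,n}.
\]
This amounts to maximizing the likelihood in each model and then selecting a model.

\subsection{Assumptions on the true distribution}

Under the true distribution $\Prob$, the process $(Y_i)_{i\in\mathbb Z}$ is stationary and its finite dimensional marginals have densities $p^*$. Let $\rho_{\mathrm{mix}}(m)$ be the supremum of the absolute correlations between square integrable functions of $(Y_i)_{i\le0}$ and of $(Y_i)_{i\ge m}$.

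\begin{description}
\item[\Amix] For some $c_*>0$ and some integer $n_*\ge1$, we have $\rho_{\mathrm{mix}}(m)\le4e^{-c_*m}$ whenever $m\ge n_*$.
\end{description}

A variable with values in $[0,u]$ has variance at most $u^2/4$. Hence, if $U\in[0,u]$ is a function of $(Y_i)_{i\le j}$ and $V\in[0,v]$ is a function of $(Y_i)_{i\ge j+m}$ with $m\ge n_*$, then
\begin{equation}\label{eq:cov}
\Cov(U,V)\le uv\,e^{-c_*m}.
\end{equation}

\subsection{Model assumptions}

For $\theta=(K,\pi,\Q,\gamma)$, let
\[
b_\gamma(y)=\log\Big(\frac1K\sum_{x\in[K]}\gamma_x(y)\Big),\qquad B(y)=\sup_{\theta\in\Sn}|b_\gamma(y)| .
\]
\begin{description}
\item[\Aerg] There is $C_\Q\ge1$ such that, with $\kappa=C_\Q\log n$, all entries of $\pi$ and $\Q$ lie in $[1/(\kappa K),\kappa/K]$ for every $(K,\pi,\Q,\gamma)\in\Sn$.

\item[\Atail] There is $C_\gamma\ge1$ such that $\Prob\big(B(Y_1)\ge C_\gamma(\log n)u\big)\le e^{-u}$ for every $u\ge1$.

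\item[\Aent] There are numbers $\Caux(M,K,D,n)\ge1$ such that, for all $D,\epsilon>0$, the functions $\gamma_x\one_{B\le D}$, where $(K,\pi,\Q,\gamma)\in S_{K,M,n}$ and $x\in[K]$, can be covered by at most $\max(\Caux(M,K,D,n)/\epsilon,1)^{m_M}$ brackets of size $\epsilon$ in supremum norm.
\end{description}
All we use about brackets is that two functions in the same bracket differ by at most $\epsilon$ at every point. The measurability of $B$ is understood as part of \Atail.

\subsection{Limit of the normalized log-likelihood}

The next lemma is the classical forgetting property of the filter \citep{DMR}. We include its proof.

\begin{lemma}\label{lem:forget}
Assume \Aerg. For every $\theta\in\Sn$ and every string along which $B$ is finite,
\begin{align}
\big|\log p_\theta(y_0\mid y_{-j}^{-1})-b_\gamma(y_0)\big|&\le\log\kappa &&(j\ge0),\label{eq:envelope}\\
\big|\log p_\theta(y_0\mid y_{-j}^{-1})-\log p_\theta(y_0\mid y_{-j'}^{-1})\big|&\le\kappa^2(1-\kappa^{-2})^{j-1}&&(j'\ge j\ge1).\label{eq:forget}
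\end{align}
\end{lemma}

\begin{proof}
The law of $X_0$ given $y_{-j}^{-1}$ is either $\pi$ or a mixture of rows of $\Q$. Its entries therefore lie in $[1/(\kappa K),\kappa/K]$, which gives \eqref{eq:envelope}.

Let $\beta_s(x)$ be the density of $y_s^{-1}$ given $X_s=x$. Whether we condition on $y_{-j}^{-1}$ or on $y_{-j'}^{-1}$, the states $X_{-j},\dots,X_{-1}$ form a Markov chain whose transition from time $s-1$ to time $s$ is
\[
\frac{\Q(x,x')\beta_s(x')}{\sum_z\Q(x,z)\beta_s(z)}\ \ge\ \kappa^{-2}\,\frac{\beta_s(x')}{\sum_z\beta_s(z)} .
\]
The lower bound does not depend on $x$, so each of the $j-1$ steps contracts total variation by the factor $1-\kappa^{-2}$. The two predictive densities are the averages of
\[
x\mapsto\sum_{x'}\Q(x,x')\gamma_{x'}(y_0)\in\big[e^{b_\gamma(y_0)}/\kappa,\ \kappa e^{b_\gamma(y_0)}\big]
\]
under the two conditional laws of $X_{-1}$. They differ by at most $\kappa e^{b_\gamma(y_0)}(1-\kappa^{-2})^{j-1}$, and both are at least $e^{b_\gamma(y_0)}/\kappa$. This gives \eqref{eq:forget}.
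\end{proof}

Under \Aerg{} and \Atail, the lemma shows that the expectations $\E\log p_\theta(Y_0\mid Y_{-j}^{-1})$ are finite and form a Cauchy sequence. We may thus define
\[
l(\theta)=\lim_{j\to\infty}\E\log p_\theta(Y_0\mid Y_{-j}^{-1})=\lim_{m\to\infty}\frac1m\E\log p_\theta(Y_1^m),\qquad
l^*=\lim_{j\to\infty}\E\log p^*(Y_0\mid Y_{-j}^{-1}).
\]
The last sequence is nonnegative and nondecreasing, because Kullback--Leibler divergences are nonnegative. For the same reason, every conditional probability density $q$ with integrable logarithm satisfies
\begin{equation}\label{eq:gibbs}
\E\log q(Y_0\mid Y_{-j}^{-1})\le\E\log p^*(Y_0\mid Y_{-j}^{-1})\le l^* .
\end{equation}
The loss is
\[
\KL(\theta)=l^*-l(\theta),
\]
which is nonnegative by \eqref{eq:gibbs}. It does not depend on $\pi$, and it is the quantity $\KL(K,\Q,\gamma)$ of \citet[Section 2.5]{Leh21}. If $l^*=\infty$, both sides of the oracle inequality are infinite, so we suppose from now on that $l^*<\infty$.

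\section{Main result}\label{sec:main}

\begin{theorem}\label{th:main}
Assume \Amix, \Aerg, \Atail{} and \Aent. Let $(w_M)_{M\in\mathcal M}$ be nonnegative weights with $\sum_Me^{-w_M}\le e-1$. There are constants $A$ and $C_\pen$, depending only on $C_\Q$, $C_\gamma$, $n_*$ and $c_*$, and an integer $n_0$, depending only on $C_\Q$ and $C_\gamma$, with the following property.

Let $n\ge n_0$, $t\ge1$ and $\eta\in(0,1]$. With probability at least $1-e^{-t}-2n^{-2}$,
\begin{equation}\label{eq:oracle}
\KL(\hat\theta)\le(1+\eta)\inf_{(K,M)\in\In}\Big\{\inf_{\theta\in S_{K,M,n}}\KL(\theta)+2\pen_n(K,M)\Big\}+\frac A\eta\,t\,\frac{(\log n)^6}{n}
\end{equation}
for every penalty such that, for all $(K,M)\in\In$,
\begin{equation}\label{eq:pen}
\pen_n(K,M)\ge\frac{C_\pen}{\eta}\frac{(\log n)^6}{n}\Big\{w_M+d_{K,M}\Big((\log n)^5+\log\Caux\big(M,K,3C_\gamma(\log n)^2,n\big)\Big)\Big\}.
\end{equation}
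\end{theorem}

The main theorem of \citet{Leh21} (Theorem 6 in the arXiv version) makes three further assumptions: exponential forgetting for $p^*$, a moment bound on $p^*$, and a growth condition on $\Caux$. It concludes \eqref{eq:oracle}, with the same probability and with $(\log n)^{10}$ in place of $(\log n)^6$, provided that
\[
\pen_n(K,M)\ge\frac{C_\pen}{\eta}\frac{(\log n)^{10}}{n}\Big\{w_M+(\log n)^4d_{K,M}\big((\log n)^3\log\log n+\log\Caux\big)\Big\},
\]
where $\Caux$ has the same arguments as in \eqref{eq:pen}. For $n\ge16$ this condition implies \eqref{eq:pen}. Our constants depend on no parameter beyond those allowed there. Theorem~\ref{th:main} therefore implies the original statement in full.

The six powers of $\log n$ in \eqref{eq:oracle} are made up as follows:
\begin{itemize}
\item three for the length of the window after which the filter has forgotten its start;
\item two for the level at which the log-likelihood is truncated;
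\item one for the number of scales in the concentration inequality.
\end{itemize}

\section{Perspectives}\label{sec:persp}

The mixing assumption enters only through \eqref{eq:cov}. This inequality also holds when the $\alpha$-mixing coefficients satisfy $\alpha(m)\le e^{-c_*m}$ for $m\ge n_*$, as one sees by integrating $\Cov(\one_{U>a},\one_{V>b})\le\alpha(m)$ over $a\in[0,u]$ and $b\in[0,v]$. The theorem is thus valid for exponentially $\alpha$-mixing processes.

The hidden Markov structure is used only in Lemma~\ref{lem:forget} and in the construction of the nets. Other families of predictors with short memory could be tried by replacing these two steps. We have not attempted to optimize the powers of $\log n$.

\section{Proof of the oracle inequality (Theorem~\ref{th:main})}\label{sec:proof}

\subsection{Overview of the proof}

We state four lemmas and deduce the theorem from them. The assumptions of the theorem are in force throughout. Set
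\[
D=3C_\gamma(\log n)^2,\qquad k=1+\lceil2\kappa^2\log n\rceil ,
\]
and write $\Caux$ for $\Caux(M,K,D,n)$. Choose $n_0\ge16$ so that $k\le n$ and $3D\le n$ for all $n\ge n_0$. For such $n$ we also have $\kappa^2\le n$ and $2n\le e^D$, and in particular $\log\kappa\le D$.

Let $Z_i=Y_{i-k}^i$, and let $G$ be the set of strings $y_{-k}^0$ such that $B(y_j)\le D$ for all $-k\le j\le0$. For $\theta\in\Sn$, define
\[
f_\theta(y_{-k}^0)=\begin{cases}\log p_\theta(y_0\mid y_{-k}^{-1})&\text{on }G,\\0&\text{outside }G.\end{cases}
\]
By \eqref{eq:envelope}, $\|f_\theta\|_\infty\le2D$. The first lemma allows us to work with these bounded local functions in place of the log-likelihood.

\begin{lemma}[Truncation]\label{lem:trunc}
The event $\Omega_n=\{B(Y_i)\le D\text{ for }1-k\le i\le n\}$ has probability at least $1-2n^{-2}$. For every $\theta\in\Sn$,
\[
|\E f_\theta(Z_0)-l(\theta)|\le\frac2n,\qquad\text{and on }\Omega_n,\quad\Big|l_n(\theta)-\sum_{i=1}^nf_\theta(Z_i)\Big|\le3kD .
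\]
\end{lemma}

The second lemma is the source of the fast rate.

\begin{lemma}[Variance]\label{lem:var}
For all $\theta,\theta'\in\Sn$,
\[
\E\big[(f_\theta-f_{\theta'})^2(Z_0)\big]\le16D\Big(\KL(\theta)+\KL(\theta')+\frac6n\Big).
\]
\end{lemma}

The third reduces each model to a finite set.

\begin{lemma}[Nets]\label{lem:net}
For each $(K,M)\in\In$ there is a subset $N_{K,M}$ of $S_{K,M,n}$ such that
\[
\log|N_{K,M}|\le46\,d_{K,M}(kD+\log\Caux),
\]
and such that every $\theta\in S_{K,M,n}$ has some $\bar\theta\in N_{K,M}$ with $\|f_\theta-f_{\bar\theta}\|_\infty\le1/n$.
\end{lemma}

The last is a Bernstein inequality for one function of the window. Let
\[
r=\lceil\log_2n\rceil,\qquad g=k+n_*+\Big\lceil\frac{2+\log n}{c_*}\Big\rceil,\qquad\Delta=2rg .
\]

\begin{lemma}[Concentration]\label{lem:bernstein}
Let $\xi_i=h(Z_i)$, where $h$ is measurable, $\|h\|_\infty\le a$ and $\E\xi_0=0$. Put $v=\E\xi_0^2$. If $0<\mu\le1/(2\Delta a)$, then
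\[
\log\E\exp\Big(\mu\sum_{i=1}^n\xi_i\Big)\le4\Delta\mu^2nv+2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define
\begin{gather*}
\nu(\theta)=\frac1nl_n(\theta)-l(\theta),\qquad\bar\nu(\theta)=\frac1n\sum_{i=1}^nf_\theta(Z_i)-\E f_\theta(Z_0),\\
\mu=\frac{\eta}{192\,\Delta D},\qquad H_{K,M}=w_M+47\,d_{K,M}(kD+\log\Caux).
\end{gather*}
Since $d_{K,M}\ge K-1$, Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:kraft}
\sum_{(K,M)\in\In}|N_{K,M}|\,e^{-H_{K,M}}\le\sum_{M}e^{-w_M}\sum_{K\ge1}e^{-(K-1)}\le e .
\end{equation}

Fix $\bar\theta\in N_{K,M}$ and $\bar\theta'\in N_{K',M'}$. Apply Lemma~\ref{lem:bernstein} to the centered version of $f_{\bar\theta}-f_{\bar\theta'}$, with $a=8D$ and with $v$ bounded by Lemma~\ref{lem:var}. We have $4\Delta\mu\cdot16D=\eta/3$. By Markov's inequality,
\begin{equation}\label{eq:pair}
\bar\nu(\bar\theta)-\bar\nu(\bar\theta')\le\frac\eta3\Big(\KL(\bar\theta)+\KL(\bar\theta')+\frac6n\Big)+\frac{H_{K,M}+H_{K',M'}+t+4}{\mu n},
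\end{equation}
except with probability $\exp(-H_{K,M}-H_{K',M'}-t-2)$. By \eqref{eq:kraft}, these probabilities add up to at most $e^{-t}$ over all pairs of models and of net points. We now work on the event where $\Omega_n$ and all the inequalities \eqref{eq:pair} hold. Its probability is at least $1-e^{-t}-2n^{-2}$.

If $\bar\theta$ is the net point attached to $\theta$, Lemmas~\ref{lem:trunc} and~\ref{lem:net} give
\[
|\nu(\theta)-\bar\nu(\bar\theta)|\le\frac{3kD+4}{n},\qquad|\KL(\theta)-\KL(\bar\theta)|\le\frac5n .
\]
Inserting these bounds in \eqref{eq:pair} produces an error of at most $(6kD+14)/n$, counting the term $2\eta/n$ already present. This is at most $1/(\mu n)$ because $\Delta\ge k$. As $t+5\le6t$, we obtain for all $\theta\in S_{K,M,n}$ and $\theta'\in S_{K',M',n}$
\begin{equation}\label{eq:uniform}
\nu(\theta)-\nu(\theta')\le\frac\eta3\big(\KL(\theta)+\KL(\theta')\big)+\frac{H_{K,M}+H_{K',M'}+6t}{\mu n}.
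\end{equation}

We have $kD\le C(\log n)^5$ and $1/\mu\le C(\log n)^6/\eta$, where $C$ depends only on $C_\Q$, $C_\gamma$, $n_*$ and $c_*$. For $C_\pen=47C(C+1)$, condition \eqref{eq:pen} therefore ensures that $\pen_n(K,M)\ge H_{K,M}/(\mu n)$. By definition of the estimator, every $\theta\in S_{K,M,n}$ satisfies
\[
\KL(\hat\theta)-\KL(\theta)\le\nu(\hat\theta)-\nu(\theta)+\pen_n(K,M)-\pen_n(\hat K,\hat M).
\]
Applying \eqref{eq:uniform} to the pair $(\hat\theta,\theta)$ yields
\[
\Big(1-\frac\eta3\Big)\KL(\hat\theta)\le\Big(1+\frac\eta3\Big)\KL(\theta)+2\pen_n(K,M)+\frac{6t}{\mu n}.
\]
Finally, $(1+\eta/3)/(1-\eta/3)\le1+\eta$ and $1/(1-\eta/3)\le3/2$ for $\eta\le1$. Taking the infimum over $\theta$ and $(K,M)$ proves \eqref{eq:oracle} with $A=9C$.
\end{proof}

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:trunc}}

Assumption \Atail{} gives $\Prob(B(Y_0)>D)\le n^{-3}$. Hence $\Prob(\Omega_n^c)\le(n+k)n^{-3}\le2n^{-2}$ and $\Prob(Z_0\notin G)\le(k+1)n^{-3}$. Integrating the tail also gives $\E(B(Y_0)-D)^+\le C_\gamma(\log n)n^{-3}\le Dn^{-3}$. Since $B+\log\kappa\le2D+(B-D)^+$, it follows that
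\begin{equation}\label{eq:bad}
\E\big[(B(Y_0)+\log\kappa)\one_{Z_0\notin G}\big]\le(2k+3)Dn^{-3}\le\frac1n .
\end{equation}
By \eqref{eq:forget} and the choice of $k$, almost surely, for all $\theta\in\Sn$ and $j\ge k$,
\begin{equation}\label{eq:window}
\big|\log p_\theta(Y_i\mid Y_{i-j}^{i-1})-\log p_\theta(Y_i\mid Y_{i-k}^{i-1})\big|\le\kappa^2n^{-2}\le\frac1n .
\end{equation}
Taking expectations and letting $j\to\infty$ shows that $\E\log p_\theta(Y_0\mid Y_{-k}^{-1})$ is within $1/n$ of $l(\theta)$. By \eqref{eq:envelope} and \eqref{eq:bad}, it is also within $1/n$ of $\E f_\theta(Z_0)$. This is the first inequality.

On $\Omega_n$, we have $f_\theta(Z_i)=\log p_\theta(Y_i\mid Y_{i-k}^{i-1})$ for $1\le i\le n$. Compare this with the $i$-th term of $l_n(\theta)=\sum_{i=1}^n\log p_\theta(Y_i\mid Y_1^{i-1})$. The difference is at most $2\log\kappa\le2D$ for $i\le k$, by \eqref{eq:envelope}, and at most $1/n$ for $i>k$, by \eqref{eq:window}. The total is at most $2kD+1\le3kD$. \qed

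\subsubsection{Proof of Lemma~\ref{lem:var}}

Consider the conditional density
\[
q(y_0\mid y_{-k}^{-1})=\tfrac12\,p_\theta(y_0\mid y_{-k}^{-1})+\tfrac12\,p_{\theta'}(y_0\mid y_{-k}^{-1}).
\]
It satisfies the identity
\begin{equation}\label{eq:cosh}
\one_G\log q=\frac{f_\theta+f_{\theta'}}2+\log\cosh\frac{f_\theta-f_{\theta'}}2 .
\end{equation}
By concavity, $\tanh u\ge u\tanh(2D)/(2D)\ge u/(4D)$ on $[0,2D]$. Integrating gives $\log\cosh u\ge u^2/(8D)$ for $|u|\le2D$. The last term of \eqref{eq:cosh} is therefore at least $(f_\theta-f_{\theta'})^2/(32D)$.

By \eqref{eq:envelope}, $|\log q(y_0\mid y_{-k}^{-1})|\le B(y_0)+\log\kappa$. So \eqref{eq:gibbs} and \eqref{eq:bad} show that the left side of \eqref{eq:cosh}, evaluated at $Z_0$, has expectation at most $l^*+1/n$. Using Lemma~\ref{lem:trunc} for the first term on the right, we get
\[
\frac{\E[(f_\theta-f_{\theta'})^2(Z_0)]}{32D}\le l^*+\frac1n-\frac{l(\theta)+l(\theta')}2+\frac2n=\frac{\KL(\theta)+\KL(\theta')}2+\frac3n ,
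\]
which is the claim. \qed

\subsubsection{Proof of Lemma~\ref{lem:net}}

Let $R=e^{2D}$ and $\epsilon=R^{-11k}=e^{-22kD}$. Partition $[0,1]$ into at most $2/\epsilon$ intervals of length at most $\epsilon$. Take the brackets of size $\epsilon$ provided by \Aent, and assign each function to one bracket containing it. Put two parameters of $S_{K,M,n}$ in the same class when corresponding entries of $\pi$ and $\Q$ lie in the same intervals and corresponding functions $\gamma_x\one_{B\le D}$ are assigned to the same brackets. Let $N_{K,M}$ contain one parameter from each class.

For $K=1$, $\pi$ and $\Q$ are fixed. For $K\ge2$, they have $K^2+K\le2(K^2-1)$ entries. In both cases
\[
|N_{K,M}|\le(2/\epsilon)^{2(K^2-1)}(\Caux/\epsilon)^{m_MK},
\]
which implies the announced bound.

Now let $\theta$ and $\bar\theta$ be in the same class. Let $y$ be a string of length $m\in\{k,k+1\}$ along which $B\le D$. Formula \eqref{eq:lik} is a sum of $K^m$ products of $2m$ factors. Each factor lies in $[0,R]$, because $\gamma_x(y_i)\le Ke^D$ and $K\le n\le e^D$. Each changes by at most $\epsilon$ when $\theta$ is replaced by $\bar\theta$. Hence
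\[
|p_\theta(y)-p_{\bar\theta}(y)|\le K^m\cdot2m\,R^{2m-1}\epsilon\le R^{4m}\epsilon .
\]
By \eqref{eq:envelope}, both likelihoods are at least $(\kappa e^D)^{-m}\ge R^{-m}$. Their logarithms thus differ by at most $R^{5m}\epsilon\le R^{-k}\le1/(2n)$. On $G$, the function $f_\theta$ is the difference of two such logarithms, and outside $G$ it vanishes. So $\|f_\theta-f_{\bar\theta}\|_\infty\le1/n$. \qed

\appendix

\section{Proof of the concentration inequality (Lemma~\ref{lem:bernstein})}\label{app:bernstein}

We first open gaps at every scale, at the cost of a factor at most $2$ in $\mu$. We then factor the Laplace transform across these gaps, as in \citet{MPR}.

\paragraph{Opening the gaps.}
A \emph{block of level $s$} is a set $\{j2^s\Delta,\dots,(j+1)2^s\Delta-1\}$ with $j\in\mathbb Z$. For each $s=0,\dots,r-1$, delete the first $2^sg$ integers of every block of level $s$. Each level deletes a proportion $g/\Delta=1/(2r)$ of the integers. The set $T$ of those that remain therefore has density $\tau\ge1/2$. It has period $P=2^{r-1}\Delta\ge n$, so
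\[
\sum_{i=1}^n\xi_i=\frac1P\sum_{u=0}^{P-1}\ \frac1\tau\sum_{i=1}^n\one_T(i+u)\,\xi_i .
\]
By convexity of the exponential and stationarity, it suffices to bound $\E\exp(\frac\mu\tau\sum_{i\in J}\xi_i)$ for $J=T\cap\{u+1,\dots,u+n\}$ and $0\le u<P$. Such a set $J$ has at most $n$ elements and lies in the block $I_0=\{0,\dots,2P-1\}$ of level $r$.

\paragraph{Factoring across the gaps.}
For a block $I$ of level $s$, let $U_I=\exp(\frac\mu\tau\sum_{i\in I\cap J}\xi_i)$. Then $|\log U_I|\le2\mu a\,2^s\Delta\le2^s$, and $\E U_I\ge1$ by Jensen's inequality.

Let $I$ have level $s+1\le r$, with left half $I'$ and right half $I''$, and let $j=\max I'$. The variable $U_{I'}$ is a function of $(Y_i)_{i\le j}$. The first $2^sg$ points of $I''$ were deleted, so $U_{I''}$ is a function of $(Y_i)_{i\ge j+m}$ with $m=2^sg-k\ge2^s(g-k)\ge n_*$. Since $c_*(g-k)\ge2+\log n$, inequality \eqref{eq:cov} gives
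\[
\Cov(U_{I'},U_{I''})\le\exp\big(2^s(2-c_*(g-k))\big)\le\frac1n,
\qquad\text{hence}\qquad
\E U_I\le\Big(1+\frac1n\Big)\,\E U_{I'}\,\E U_{I''}.
\]
Splitting $I_0$ into blocks of level $0$ takes $2^r-1\le2n$ such steps. Thus $\E U_{I_0}\le e^2\prod_I\E U_I$, where the product runs over the blocks of level $0$ in $I_0$.

\paragraph{The smallest blocks.}
At level $0$ we have $|\log U_I|\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, then the Cauchy--Schwarz inequality,
\[
\E U_I\le1+4\mu^2\,|I\cap J|^2\,v\le\exp\big(4\Delta\mu^2\,|I\cap J|\,v\big).
\]
The numbers $|I\cap J|$ add up to at most $n$, so $\log\E U_{I_0}\le4\Delta\mu^2nv+2$. \qed

\end{document}
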